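\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\begin{document}

\title{Sharp Thresholds for the Breakdown of Linear Relations in High Energy
String Scatterings in Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far up the string spectrum the linear relations among hard
scattering amplitudes extend. For the closed bosonic string on any torus, we
obtain the tree amplitude of an arbitrary physical state and three tachyons,
with an error bound that is uniform up to oscillator levels $N$ of order $E^2$.
At generic angles the linear relations hold in the helicity frame if and only if
$N=o(E)$, and their violation is measured by an explicit rate function. A
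rotation of the polarization frame extends them to $N=o(E^{4/3})$. At
$N\sim E^{4/3}$ they break down in every frame, and we calculate the crossover.
The amplitudes remain exponentially soft throughout. Strings that carry both
momentum and winding reach the two thresholds inside the Mende regime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

String amplitudes at high energy and fixed angle fall off exponentially
\cite{GM}, and Gross conjectured that the amplitudes of different string states
become linearly related in this limit \cite{Gross}. The relations were later
derived from the decoupling of zero-norm states and solved at every fixed mass
level \cite{CL,CHLTY}. They are simplest in the basis of Del Giudice, Di Vecchia
and Fubini (DDF) \cite{DDF}. There they say that at level $N$ only the state
$(A^{\bT}_{-1})^N|0\rangle$ survives at leading order \cite{Comments}.
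Subleading orders were studied in \cite{HL}, and more recent work treats
$n$-point amplitudes \cite{Scaling}. See \cite{Review} for a review.

Following a suggestion of Mende \cite{Mende}, Lee and Yang \cite{LY} asked what
happens on a torus. They scattered a family of tensor states from three
tachyons. They found linear relations for $E^2\gg M_2^2$, where $M_2$ is the mass
of the excited string, and reported a breakdown in the Mende regime (MR)
$E^2\simeq M_2^2\gg N_L+N_R$. This was offered as evidence that linear relations
and exponential fall-off go together. Lee, Takimi and Yang \cite{LTY} then showed
that the fall-off is governed by a 26-dimensional scattering angle, and they
corrected the power-law claim of \cite{LY}. They again found no linear relations
in the MR.

All these results are for $N$ fixed as $E\to\infty$. On a torus this is a real
restriction. Level matching reads $N_R-N_L=mn$, so a highly wound string with one
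unit of compact momentum already has a level of order $E$. Exact generating
functions for highly excited strings are known \cite{SCS,BF,GR,Firrotta}. Their
fixed angle behavior has been studied for individual DDF states with the saddle
point of the fixed level problem \cite{GR,BFSW}, and for a heavy coherent state of
one mode with null polarization \cite{BF}. To decide whether the linear relations
survive, however, one must control all the states of a level at once, uniformly
in $N$. To our knowledge this has not been done.

In this paper we obtain such control for the processes of \cite{LY}, with the
tensor state replaced by an arbitrary physical state. For each chirality put
$S=s/2+1$ and $\nu=N/S$, with $s$ the chiral Mandelstam variable, and let $\phi$
be the chiral scattering angle. Let $F$ be the fraction of the squared amplitude,
summed over the level, that is carried by $(A^{\bT}_{-1})^N|0\rangle$. The linear
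relations are the statement $F\to1$. There are three results.
\begin{enumerate}
\item For $\nu$ bounded away from $1$, the amplitudes of the whole level are
given by one explicit Gaussian state, with relative error $O(N^{3/4}/S)$ in norm.
This is Eq.~(\ref{main1}).
\item In the same range $F=\exp[-S\,I(\nu,\phi)+O(\nu)]$, where $I$ is explicit.
This is Eq.~(\ref{main2}). The relations hold if and only if
$N^2\cos^2\phi/S+N^3/S^2\to0$.
\item For $\nu$ below a fixed constant, the largest value of $F$ in any
polarization frame satisfies
\[
-\ln F_{\max}=\frac{N^3}{432\,S^2}\,\frac{(3+\cos^2\phi)^2}{\sin^4\phi}\,
\bigl(1+O(\nu)\bigr)+O(S^{-1/3}).
\]
This is Eq.~(\ref{main3}).
\end{enumerate}
It follows that, at finite chiral angles, the fixed level breakdown of
\cite{LY,LTY} disappears when chiral polarizations are used. A breakdown that no
frame can remove begins at $N\sim E^{4/3}$, where the amplitudes are still
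exponentially soft.

Section II gives the kinematics and an exact formula for the amplitudes. In
section III we derive the three results and apply them to the MR. Section IV is a
short conclusion.

\section{Excited strings on a torus}

\subsection{Chiral kinematics}

We set $\alpha'=2$, use the mostly plus metric and take all momenta incoming.
Each string has 26-dimensional momenta $k_L$ and $k_R$, which are separately
conserved and obey $k_{L,R}^2=2-2N_{L,R}$. On a circle their compact components
are
\begin{equation}
K_{L,R}=\frac mR\pm\frac12nR,\qquad N_R-N_L=mn. \label{match}
\end{equation}
The torus is arbitrary until section III\,D. A formula without the label $L$ or
$R$ refers to either chirality.

Strings 1, 3 and 4 are tachyons, $k_i^2=2$. String 2 has momentum $k$, level $N$
and level mass $M^2=2N-2$. With $s=-(k_1+k)^2$, $t=-(k_1+k_4)^2$ and
$u=-(k_1+k_3)^2$, define
\begin{gather}
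a=-\frac u2-1,\quad b=-\frac t2-1,\quad S=\frac s2+1,\quad
\Delta=a+b=S-N+1,\quad \nu=\frac NS,\\
\beta=\frac a\Delta=\cos^2\frac\phi2,\quad \gamma=\beta(1-\beta),\quad
c=2\beta-1=\cos\phi,\quad \kappa=\frac c{\sqrt\gamma}=2\cot\phi .
\end{gather}
We fix $\delta>0$ and work in the \emph{hard region}
\begin{equation}
\delta\le\beta\le1-\delta,\qquad 2\le N\le(1-\delta)S,\qquad S\ge S_0(\delta).
\label{hard}
\end{equation}
The positive constants $C,C'$, and those implied by $O(\cdot)$ and by the
two-sided bound $\asymp$, depend only on $\delta$.

Since $k\cdot k_1=-\Delta$, in the rest frame of the chiral momentum $k$ we can
write
\begin{equation}
k=(M,\mathbf 0),\qquad k_1=\Bigl(\frac\Delta M,P\,\bL\Bigr),\qquad
-k_4=(1-\beta')k+\beta''k_1+p\,\bT .
\end{equation}
Here $\bL$ and $\bT$ are orthonormal spatial vectors and $P^2=\Delta^2/M^2+2$.
Solving $k\cdot k_4=a+N-1$, $k_1\cdot k_4=b-1$ and $k_4^2=2$ gives
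\begin{equation}
\beta'=\beta+O(S^{-1}),\qquad
\beta''=\beta+\frac{c\nu}{1-\nu}+O(S^{-1}),\qquad p^2=2\gamma S+O(1).
\label{kin}
\end{equation}

A \emph{polarization frame} is a pair $(\mathbf n,\mathbf e)$ of orthonormal
vectors in this rest space $\mathbb R^{25}$. We write
$n_\parallel=\mathbf n\cdot\bL$ and $n_T=\mathbf n\cdot\bT$, and likewise for
$\mathbf e$. The frame defines the null vector $q=-(1,\mathbf n)/M$, with
$q\cdot k=1$. The numbers $\beta_i=-q\cdot k_i$, $i=1,3,4$, add up to one, and
\begin{equation}
\beta_1=-\eta,\quad \beta_4=1-\beta'+\beta''\eta-\vartheta,\qquad
\eta=\frac{\Delta-MPn_\parallel}{M^2},\quad \vartheta=\frac{p\,n_T}M .
\label{fractions}
\end{equation}
The \emph{helicity frame} is $(\mathbf n,\mathbf e)=(\bL,\bT)$. It has
$\vartheta=0$ and $\eta=-2/(\Delta+MP)=O(S^{-1})$. Unlike the polarizations of
\cite{LY,LTY}, the vectors $\bL$ and $\bT$ may have compact components and may
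differ between the two chiralities.

\subsection{Exact amplitudes of all physical states}

The DDF operators $A_j=\oint\frac{dz}{2\pi i}\,i\partial X^\perp e^{ijq\cdot X}$
have 24 components orthogonal to $k$ and $q$, and each component obeys
$[A_j,A_l]=j\delta_{j+l,0}$. They act on the tachyon $|0\rangle$ of momentum
$k+Nq$. By the no-ghost theorem \cite{NoGhost}, the level $N$ part of their Fock
space is the space of physical states of momentum $k$ modulo zero-norm states,
with its positive scalar product. We denote the level operator by $\hat N$ and
the projector on level $N$ by $\mathcal P_N$.

Use the coordinate $\zeta=1/z$, with string 2 at $\zeta=\infty$ and the tachyons
at $y_1=y$, $y_3=0$, $y_4=1$. The exponential in $A_{-j}$ contracts only with
other exponentials and produces $\rho^j$, where
\begin{equation}
\rho(\zeta)=\zeta\prod_{i=1,3,4}(1-y_i/\zeta)^{\beta_i}.
\end{equation}
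The factor $i\partial X^\perp$ contracts either with a tachyon or with another
DDF operator. The two contractions are
\begin{equation}
V_j=-\sum_ik_i^\perp\,\mathcal F_j(y_i),\qquad
W_{jl}=\sum_{i\ge1}i\,\bigl([\zeta^{-i}]\rho^j\bigr)\bigl([\zeta^{i}]\rho^l\bigr).
\label{VW}
\end{equation}
Square brackets extract a coefficient, and the Faber polynomial $\mathcal F_j$ is
the polynomial part of $\rho^j$. In terms of the inverse function $\zeta(\rho)$,
the Faber and Grunsky expansions \cite{Duren} read
\begin{equation}
\ln\frac{\zeta}{\zeta-1}=\sum_j\frac{\mathcal F_j(1)-\mathcal F_j(0)}{j\rho^j},
\qquad
\ln\frac{\zeta-\zeta'}{\rho-\rho'}=\sum_{j,l}\frac{W_{jl}}{jl\,\rho^j\rho'^l}.
\label{faber}
\end{equation}
By Wick's theorem, the chiral integrand of a state $\psi$ is
$y^{a-1}(1-y)^{b-1}\langle\Omega(y)|\psi\rangle$, where
\begin{equation}
\Omega(y)=\exp\Bigl(\sum_j\frac{V_j\cdot A_{-j}}j
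+\frac12\sum_{j,l}\frac{W_{jl}}{jl}A_{-j}\cdot A_{-l}\Bigr)|0\rangle .
\label{Omega}
\end{equation}
This is the known DDF generating function \cite{SCS,BF,GR}.

The overlap $\langle\Omega(y)|\psi\rangle$ is a polynomial in $y$. We integrate
it term by term with the analytically continued complex beta integral \cite{KLT},
\begin{align}
&\int d^2y\;y^{a_L-1}(1-y)^{b_L-1}\bar y^{a_R-1}(1-\bar y)^{b_R-1}
=\Sigma\,B(a_L,b_L)B(a_R,b_R),\nonumber\\
&\Sigma=\frac{\sin\pi a_R\,\sin\pi b_R}{\sin\pi(a_R+b_R)} .
\end{align}
It applies because $a_L-a_R$ and $b_L-b_R$ are integers. The factor $\Sigma$ is
unchanged by integer shifts of $a_R$, so
\begin{equation}
\mathcal A(\psi_L\otimes\psi_R)=\Sigma\prod_{L,R}B(a,b)\,\langle\Phi|\psi\rangle,
\qquad
\Phi=\int_0^1dy\,\frac{y^{a-1}(1-y)^{b-1}}{B(a,b)}\,\mathcal P_N\Omega(y).
\label{exact}
\end{equation}
All dependence on the state sits in the vector $\Phi$, which is an average over a
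probability measure. A chirality with $N=0$ has $\Phi=|0\rangle$.

For any frame define
\begin{equation}
U=\frac{(\mathbf e\cdot A_{-1})^N}{\sqrt{N!}}|0\rangle,\qquad
F(\mathbf n,\mathbf e)=\frac{|\langle\Phi|U\rangle|^2}{\|\Phi\|^2}.
\end{equation}
The denominator does not depend on the frame. Clearly
\begin{equation}
\sup_{\|\psi\|=1}\left|\frac{\langle\Phi|\psi\rangle}{\langle\Phi|U\rangle}
-\langle U|\psi\rangle\right|^2=\frac1{F(\mathbf n,\mathbf e)}-1 .
\end{equation}
The numbers $\langle U|\psi\rangle$ depend on neither the energy nor the angle.
In the helicity frame they are the ratios of \cite{CHLTY} for physical states
\cite{Comments,HL}. We therefore say that \emph{the linear relations hold} in a
frame if $F(\mathbf n,\mathbf e)\to1$. We write $F$ for the value in the helicity
frame and $F_{\max}$ for the maximum over frames. By Eq.~(\ref{exact}), the
closed string fraction is the product of the left and right fractions.

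\section{High energy behaviors at growing mass levels}

\subsection{Hard scatterings for general $N$}

We work in the helicity frame. There $k_1^\perp=0$ and $\beta_1=O(S^{-1})$, so
$\Omega(y)$ depends only weakly on $y$. This will allow us to avoid a saddle
point approximation in $y$.

We compare $\rho$ with $\rho_0=\zeta^\beta(\zeta-1)^{1-\beta}$. For $\rho_0$ the
binomial expansion gives
\begin{equation}
d_j\equiv\mathcal F_j(1)-\mathcal F_j(0)
=\sum_{i=0}^{j-1}(-1)^i\binom{j(1-\beta)}i=\binom{j\beta-1}{j-1}.
\end{equation}
Its inverse obeys $\rho\,d\zeta/d\rho=\zeta(\zeta-1)/(\zeta-\beta)$. Applying
$-\rho\partial_\rho$ to the first logarithm in Eq.~(\ref{faber}) therefore gives
$1/(\zeta-\beta)$. Applying $\rho\partial_\rho+\rho'\partial_{\rho'}$ to the
second gives $\gamma/[(\zeta-\beta)(\zeta'-\beta)]$. Hence
$W_{jl}=-\gamma\,jl\,d_jd_l/(j+l)$, and we are led to
\begin{equation}
G=\exp\Bigl(p_0\sum_j\frac{d_j}jA^{\bT}_{-j}
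-\frac\gamma2\sum_{j,l}\frac{d_jd_l}{j+l}A_{-j}\cdot A_{-l}\Bigr)|0\rangle,
\qquad G_N=\mathcal P_NG, \label{G}
\end{equation}
with $p_0^2=2+2\gamma(S-1)$. This is the light-cone three-string vertex with two
tachyon legs \cite{Mandelstam}.

\paragraph*{Gaussian states.}
Put $a_j^\dagger=A_{-j}/\sqrt j$ and
$|v,Q\rangle=\exp(v\cdot a^\dagger+\frac12a^\dagger Qa^\dagger)|0\rangle$. For
real $v,v'$ and real symmetric Hilbert--Schmidt $Q$ with $\|Q\|<1$,
\begin{equation}
\langle v',Q|v,Q\rangle=\det(1-Q^2)^{-1/2}
\exp\Bigl[v'\frac1{1-Q^2}v+\frac12v\frac Q{1-Q^2}v+\frac12v'\frac Q{1-Q^2}v'\Bigr].
\label{overlap}
\end{equation}
After normalization, $|v,Q\rangle$ is the squeezed vacuum $|0,Q\rangle$ displaced
by $\alpha=(1-Q)^{-1}v$.

From now on $z$ is a positive parameter. We have
$z^{\hat N/2}G=|v_0,Q_0\rangle$, where
\begin{equation}
g_j=\sqrt j\,z^{j/2}d_j,\quad \hat g_j=\frac{g_j}j,\qquad
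v_0=p_0\,\hat g\,\bT,\quad (Q_0)_{jl}=-\gamma\frac{g_jg_l}{j+l},
\end{equation}
and $Q_0$ acts as the identity on the 24 components. The only critical point of
$\rho_0$ is $\zeta=\beta$, where $|\rho_0|=r\equiv\beta^\beta(1-\beta)^{1-\beta}$.
The segment $[0,1]$ lies in $|\rho_0|\le r$, and the inverse of $\rho_0$ is
univalent in $|\rho|>r$. For such a function Grunsky's inequality \cite{Duren}
states that the matrix $W_{jl}/(\sqrt{jl}\,r^{j+l})$ has norm at most one. Thus
$\|Q_0\|\le r^2z$. For $r^2z<1$ the entries of $v_0$ and $Q_0$ decay
geometrically, and the state is normalizable.

\paragraph*{The norm of $G_N$.}
Define $f_\pm=\hat g(1\mp Q_0)^{-1}\hat g$, $f_0=(f_++f_-)/2$ and
$h_\pm=g(1\mp Q_0)^{-1}\hat g$. From $z\partial_z\hat g=g/2$ and
$z\partial_zQ_0=-\gamma gg^t/2$ we get
\begin{equation}
1\mp2\gamma zf_\pm'=(1\mp\gamma h_\pm)^2 .
\end{equation}
The matrix $J=\mathrm{diag}(j)$ obeys $J(1-Q_0)-(1+Q_0)J=\gamma gg^t$. We take
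its matrix element between $(1+Q_0)^{-1}\hat g$ and $(1-Q_0)^{-1}\hat g$ and find
$h_--h_+=\gamma h_+h_-$, that is, $(1-\gamma h_+)(1+\gamma h_-)=1$. In the
variables
\begin{equation}
x=ze^{-2\gamma f_+},\qquad w=\frac{d\ln x}{d\ln z},
\end{equation}
these relations give
\begin{equation}
4\gamma zf_0'=w^{-1}-w. \label{ode}
\end{equation}

Let $G'$ be $G$ with $\bT$ replaced by another transverse unit vector $\bT'$, and
put $\tau=p_0^2(\bT\cdot\bT'-1)$. By Eq.~(\ref{overlap}),
\begin{equation}
\langle G'|z^{\hat N}|G\rangle=\mathcal D(z)\,(z/x)^S\,e^{\tau f_0},
\label{mixed}
\end{equation}
where $\mathcal D$ is independent of $S$ and $\tau$. To find $\mathcal D$ and
$f_0$, set $S=N$ for a moment. Two tachyons with momentum fractions
$\beta,1-\beta$ and transverse momenta $\mp p_0\bT$ then have invariant mass
squared $(p_0^2-2)/\gamma=2N-2$, and $G_N$ is their on-shell coupling to level
$N$. By the no-ghost theorem, $\langle G_N'|G_N\rangle$ equals the Veneziano
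residue $[x^N](1-x)^{-2-\tau}$. On the other hand, changing the variable from $z$
to $x$ in Cauchy's formula for Eq.~(\ref{mixed}) gives
$[x^N]\,\mathcal De^{\tau f_0}/w$. The two agree for all $N\ge0$ as polynomials
in $\tau$. Hence $\mathcal D=w(1-x)^{-2}$ and $f_0=-\ln(1-x)$.

Now Eq.~(\ref{ode}) becomes $4\gamma w^2x=(1-w^2)(1-x)$. We solve it and
integrate $d\ln z=d\ln x/w$, with $z/x\to1$ as $x\to0$:
\begin{equation}
x=\frac{1-w^2}{1-c^2w^2},\qquad
r^2z=e^{-\Lambda(w)},\qquad \Lambda(w)=2\artanh w-2c\artanh(cw). \label{xz}
\end{equation}
As $w$ decreases from $1$ to $0$, $z$ covers the interval $0<z<r^{-2}$. For
general $S$ we have obtained
\begin{equation}
\|z^{\hat N/2}G\|^2=\frac{w}{(1-x)^2}\Bigl(\frac zx\Bigr)^{S},\qquad
\|G_N\|^2=[x^N]\,\frac1{(1-x)^2}\Bigl(\frac zx\Bigr)^{S-N}. \label{norm}
\end{equation}
The first formula is a case of the equality of light-cone and covariant
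integrands \cite{Mandelstam}. As a check, Eqs.~(\ref{G}) and (\ref{norm}) both
give $\|G_2\|^2=\frac12p_0^4+\frac12(1-5\gamma)p_0^2+3\gamma^2$.

\paragraph*{The weight of level $N$.}
We now choose
\begin{equation}
w=1-\nu .
\end{equation}
In the hard region $x\asymp z\asymp\nu$, and both $x$ and $r^2z$ stay away from
$1$. The series
\[
1+x\frac d{dx}\ln\frac zx=\frac1w=\exp\sum_j\frac{1-c^{2j}}{2j}x^j
\]
has coefficients between $0$ and $1$. We can therefore expand
$\ln[(1-x)^{-2}(z/x)^{S-N}]=\sum_j\mathsf m_j$, where $\mathsf m_j\ge0$ is the
term of order $x^j$. Our choice of $w$ gives
\begin{equation}
\mathsf m_1\asymp N,\qquad \sum_jj\,\mathsf m_j=N+O(\nu),\qquad
\sum_{j\ge2}j^2\mathsf m_j=O(N\nu). \label{moments}
\end{equation}
Let $X_j$ be independent Poisson variables with means $\mathsf m_j$, and let
$\Pi$ be the probability that $\sum_jjX_j=N$. Then
$\|G_N\|^2=x^{-N}(1-x)^{-2}(z/x)^{S-N}\,\Pi$.

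The characteristic function of $\sum_jjX_j$ has exponent
$\sum_j\mathsf m_j(e^{ij\theta}-1)$. By Eq.~(\ref{moments}) this differs from the
Poisson exponent $N(e^{i\theta}-1)$ by $O(N\nu\theta^2+\nu|\theta|)$. Both have
real part at most $-N\theta^2/C$ for $|\theta|\le\pi$. Fourier inversion gives
$\Pi=e^{-N}N^N/N!+O(\nu N^{-1/2})$.

For small $\nu$ this implies $\Pi\asymp N^{-1/2}$. For the remaining $\nu$ the
level $N$ is large, and the lower bound is seen as follows. By Chebyshev's
inequality, $\sum_{j\ge2}jX_j$ lies within $C\sqrt N$ of its mean with
probability at least $1/2$. The required value of $X_1$ is then within
$O(\sqrt N)$ of $\mathsf m_1$, and by Stirling's formula it has probability
$\asymp N^{-1/2}$. Thus $\Pi=e^{-N+O(\nu)}N^N/N!$ in all cases, and
\begin{gather}
\ln\bigl(N!\,\|G_N\|^2\bigr)=N\ln N-N+S(w\ln z-\ln x)+O(\nu), \label{lognorm}\\
\frac{\|\mathcal P_N|v_0,Q_0\rangle\|^2}{\||v_0,Q_0\rangle\|^2}
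=\frac\Pi w\asymp N^{-1/2}. \label{weight}
\end{gather}

\paragraph*{Comparison with the amplitude.}
Choose $r'>r$ such that $r'-r$ and $1-r'^2z$ are bounded below. By
Eqs.~(\ref{kin}) and (\ref{fractions}), the exponents of $\rho$ and $\rho_0$
differ by $O(S^{-1})$. Hence $\ln(\rho/\rho_0)$ is analytic and $O(S^{-1})$ on
$|\rho_0|\ge(r+r')/2$, uniformly in $y\in[0,1]$, and it vanishes at infinity. The
inverse functions, and with them the two logarithms in Eq.~(\ref{faber}),
therefore differ by $O(S^{-1})$ for $|\rho|,|\rho'|\ge r'$. Also
$p=p_0(1+O(S^{-1}))$.

Write $z^{\hat N/2}\Omega(y)=|v,Q\rangle$. Cauchy's estimates and
$zp_0^2\asymp N$ give
\begin{equation}
\|v_0\|=O(\sqrt N),\qquad \|v-v_0\|=O(\sqrt N/S),\qquad
\|Q-Q_0\|_{\rm HS}=O(S^{-1}).
\end{equation}
Since $\|Q_0\|$ stays away from $1$, the displacements obey
$\|\alpha-\alpha_0\|=O(\sqrt N/S)$. By Eq.~(\ref{overlap}), the ratio $K(y)$ of
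the norms of the two states is $e^{O(\nu)}$. Real displacements commute, and
their generators have bounded variance in the squeezed vacuum. The normalized
states are thus at distance $O(\|\alpha-\alpha_0\|+\|Q-Q_0\|_{\rm HS})$, so
\begin{equation}
\bigl\||v,Q\rangle-K(y)|v_0,Q_0\rangle\bigr\|
\le C\,\frac{\sqrt N}S\,\bigl\||v_0,Q_0\rangle\bigr\| .
\end{equation}
We project on level $N$, use Eq.~(\ref{weight}) and average over $y$. This gives
our first result. \emph{Throughout the hard region there is a number
$K=e^{O(\nu)}$, independent of the string state, such that}
\begin{equation}
\boxed{\ \|\Phi-K\,G_N\|\le C\,\frac{N^{3/4}}S\,\|G_N\|\ .} \label{main1}
\end{equation}

The fall-off of the level-summed amplitude follows at once. Stirling's formula
gives $B(a,b)\asymp r^{\Delta}S^{-1/2}$. The function $w\ln(r^2z)-\ln x$ vanishes
at $w=0$ and has $w$-derivative $-\Lambda(w)$. Therefore
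\begin{equation}
\sum_\psi|\mathcal A(\psi)|^2=\Sigma^2\prod_{L,R}
\exp\Bigl[-S\int_0^{1-\nu}\Lambda(w)\,dw+O(\ln S)\Bigr], \label{soft}
\end{equation}
where the sum runs over an orthonormal basis at level $(N_L,N_R)$. At $\nu=0$ the
integral is $-\ln r^2$, the exponent of Gross and Mende. Since $\Lambda>0$, the
amplitudes are exponentially soft in the whole hard region, apart from the poles
of $\Sigma$.

\subsection{The range of the linear relations in the helicity frame}

We next calculate $\langle\Phi|U\rangle$, at first in an arbitrary frame. Put
$V=\mathbf e\cdot V_1$ and $W_{11}=-\sigma/2$. Then
\begin{equation}
\sqrt{N!}\,\langle\Omega(y)|U\rangle=H_N(V,\sigma)
\equiv N!\,[\lambda^N]\,e^{\lambda V-\lambda^2\sigma/4}. \label{H}
\end{equation}
Eq.~(\ref{VW}) gives $\sigma=\sum_i\beta_iy_i^2-(\sum_i\beta_iy_i)^2$. With
$\xi=y-\beta''$ we find
\begin{equation}
V=p\,e_T-\xi Pe_\parallel,\qquad
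\sigma=(\beta'+\vartheta+\eta\xi)(1-\beta'-\vartheta-\eta\xi)+\eta\,y(1-y).
\label{Vsigma}
\end{equation}

We need the Plancherel--Rotach estimate of the Hermite polynomial $H_N$ in a
uniform form. Suppose that $V>0$ and that $\tilde\nu=2N\sigma/V^2$ has modulus at
most $1-\delta/2$. The ratios $R_j=H_{j+1}/(VH_j)$ obey
\[
R_0=1,\qquad R_j=1-\frac{j\tilde\nu}{4NR_{j-1}} .
\]
For $j\le N$ this map sends $[\frac12,\infty)$ into itself, with Lipschitz
constant at most $|\tilde\nu|$. Its fixed point
$\frac12(1+\sqrt{1-j\tilde\nu/N})$ moves by $O(|\tilde\nu|/N)$ at each step, so
$R_j$ stays within $O(|\tilde\nu|/N)$ of it. Summing $\ln R_j$ gives
\begin{gather}
\ln H_N=N\ln V+N\Upsilon(\tilde\nu)+O(|\tilde\nu|), \label{hermite}\\
\Upsilon(\nu)=\frac1\nu\int_0^\nu\ln\frac{1+\sqrt{1-\nu'}}2\,d\nu'
=-\frac\nu8-\frac{\nu^2}{32}+O(\nu^3).\nonumber
\end{gather}

In the helicity frame $V=p$ and $\sigma=\gamma+O(S^{-1})$ for all $y$. Hence
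\begin{equation}
\sqrt{N!}\,\langle\Phi|U\rangle=p^N\,e^{N\Upsilon(\nu)+O(\nu)}. \label{numerator}
\end{equation}
Combining this with Eqs.~(\ref{lognorm}) and (\ref{main1}), we get
$-\ln F=SI+O(\nu)$, where
\[
I=\nu\ln\frac\nu{2\gamma}-\nu+w\ln z-\ln x-2\nu\Upsilon(\nu),\qquad w=1-\nu .
\]
This function vanishes at $\nu=0$. Since $w\,d\ln z=d\ln x$, its derivative is
$\ln(\nu/2\gamma z)-2\ln\frac{1+\sqrt w}2$. We insert Eq.~(\ref{xz}) and reach our
second result. \emph{Throughout the hard region,}
\begin{equation}
\boxed{\begin{gathered}
F=\exp\bigl[-S\,I(\nu,\phi)+O(\nu)\bigr],\\
I(\nu,\phi)=\int_{1-\nu}^1dw\,\Bigl[\ln\frac{2(1+w)}{(1+\sqrt w)^2}
+2c\,\bigl(\artanh c-\artanh(cw)\bigr)\Bigr].
\end{gathered}} \label{main2}
\end{equation}

Both terms of the integrand are nonnegative. They are $\asymp(1-w)^2$ and
$\asymp c^2(1-w)$, so $I\asymp c^2\nu^2+\nu^3$. For small $\nu$,
\begin{equation}
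I=\frac{\kappa^2}4\nu^2+\Bigl(\frac1{48}-\frac{\kappa^4}{24}\Bigr)\nu^3+O(\nu^4).
\label{Iexp}
\end{equation}
If $SI$ stays bounded as $S\to\infty$, then $\nu\to0$ and the error in
Eq.~(\ref{main2}) vanishes. We conclude that \emph{the linear relations hold in
the helicity frame if and only if}
\begin{equation}
\frac{N^2\cos^2\phi}S+\frac{N^3}{S^2}\longrightarrow0 . \label{criterion}
\end{equation}

At the first threshold we can also say what replaces them. Let $N\to\infty$ with
$N\asymp\sqrt S$ and $N\cot\phi/\sqrt S\to\alpha_2$. For fixed $l$, let $U_l$ be
the normalized state $(A^{\bT}_{-2})^l(A^{\bT}_{-1})^{N-2l}|0\rangle$. Its leading
contraction is $V_2^lH_{N-2l}$, with $V_2=p\,(c+O(S^{-1}))$ and
$H_{N-2l}=p^{-2l}H_N(1+o(1))$. Every other contraction replaces a factor $O(p)$
by $O(N/p)=O(1)$ or less. Including the normalization, we find
\begin{equation}
\frac{\langle\Phi|U_l\rangle}{\langle\Phi|U\rangle}\longrightarrow
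\frac{\alpha_2^{\,l}}{\sqrt{l!}} . \label{poisson}
\end{equation}
The squares add up to $e^{\alpha_2^2}$, which is $\lim1/F$ by Eq.~(\ref{main2}).
These states therefore carry the whole amplitude, and the occupation number of
the second harmonic is Poisson distributed.

\subsection{Breakdown of the linear relations in all frames}

The failure of Eq.~(\ref{criterion}) could be due to a poor choice of frame, and
in part it is. We now maximize $|\langle\Phi|U\rangle|$ over all
$(\mathbf n,\mathbf e)$. We assume $\nu\le\nu_0$ for a small constant
$\nu_0(\delta)$, and at first also $N>S^{1/3}$. The sign of $\mathbf e$ is
irrelevant, so we take $e_T\ge0$. Let $\theta$ be the distance from the frame to
$(\bL,\bT)$.

\paragraph*{Scaled variables.}
Put $\epsilon=\sqrt\nu$ and $h=(1-n_\parallel)/2$, and define $\chi$ by
\begin{equation}
y=\beta+\frac{\sqrt\gamma\,\epsilon\,(\chi+\kappa\epsilon)}{1-\nu}.
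\end{equation}
For bounded $\chi$, Eqs.~(\ref{kin}), (\ref{fractions}) and (\ref{Vsigma}) give
$V/p=\mathsf v$ and $2N\sigma/p^2=\omega$ up to errors
$O((\nu+\theta^2+\chi^2)/N)$, where
\begin{align}
\mathsf v&=e_T-\tfrac12e_\parallel\chi,\nonumber\\
\omega&=\nu-\kappa\epsilon(n_T+h\chi)-(n_T+h\chi)^2
+(1-\nu)\,h\,\frac{y(1-y)}\gamma . \label{scaled}
\end{align}
For all $\chi$ one has $|V|/p\le C(1+|\chi|)$ and $N|\sigma|/p^2\le C(1+|\chi|)^2$.
By Stirling's formula the measure in Eq.~(\ref{exact}) is
\begin{equation}
\sqrt{\frac N{2\pi}}\,\frac{\gamma\,e^{-\Delta D(y)+O(\nu)}}{y(1-y)}\,d\chi,
\qquad D(y)=\beta\ln\frac\beta y+(1-\beta)\ln\frac{1-\beta}{1-y}.
\end{equation}

\paragraph*{Distant frames and large $\chi$.}
Cauchy's formula for Eq.~(\ref{H}), with $\lambda=N\tau/p$, gives for any radius
$\varrho$
\begin{equation}
\frac{|H_N|}{p^N}\le C\sqrt N\exp\Bigl\{N\Bigl[\max_{|\tau|=\varrho}
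\mathrm{Re}\Bigl(\tau\frac Vp-\frac{\tau^2}8\frac{2N\sigma}{p^2}\Bigr)
-1-\ln\varrho\Bigr]\Bigr\}. \label{cauchy}
\end{equation}
With $\varrho=1/(1+|\chi|)$ this is at most $[C'(1+|\chi|)]^N$. Moreover
$D\ge2(y-\beta)^2$ and $1/[y(1-y)]\le Ce^{CD}$. For a large constant $\chi_0$,
the region $|\chi|>\chi_0$ therefore contributes $O(e^{-N})$ to the average of
$H_N/p^N$, in every frame.

For $|\chi|\le\chi_0$ we take $\varrho=1$ and first look at the limit
$\nu,1/N\to0$. The measure then has exponent $-N\chi^2/2$, and
$\omega=h-(n_T+h\chi)^2\le1$. If $\omega\le0$ or $|\mathsf v|\ge\frac12$, the
maximum in Eq.~(\ref{cauchy}) is attained at $\tau=\pm1$ and equals
$|\mathsf v|-\omega/8$. Otherwise it is at most $5/8$, and the total exponent is
negative. In the first case put $\varsigma=(1-e_T^2)^{1/2}$. Orthonormality gives
$|n_T|,|e_\parallel|\le\varsigma$, so
\begin{align}
|\mathsf v|-\frac\omega8-1-\frac{\chi^2}2
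&\le-\frac{\varsigma^2}2+\frac{\varsigma|\chi|}2-\frac{\chi^2}2
+\frac{(\varsigma+h|\chi|)^2}8-\frac h8\nonumber\\
&\le-\frac38(\varsigma-|\chi|)^2-\frac h8 .
\end{align}
The second bound is negative for $h>0$. For $h=0$ the first bound is a negative
definite form in $(\varsigma,|\chi|)$. The exponent is thus negative except at
$\theta=\chi=0$. By compactness, for small $\nu_0$ and large $N$, everything
outside a fixed small neighborhood of this point contributes $O(e^{-N/C})$.

\paragraph*{Nearby frames.}
Inside the neighborhood Eq.~(\ref{hermite}) applies. The product of $H_N/p^N$ and
the measure is
\begin{equation}
\sqrt{\frac N{2\pi}}\;e^{N\Psi+O(\nu+\theta^2+\chi^2)}\,d\chi,\qquad
\Psi=-\frac{1-\nu}\nu D(y)+\ln\mathsf v
+\Upsilon\Bigl(\frac\omega{\mathsf v^2}\Bigr). \label{Psi}
\end{equation}
The function $\Psi$ is analytic in $\epsilon$, $\chi$ and the frame. As
coordinates on the frames we use $n_T$ and the components $n_\perp,e_\perp$
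orthogonal to $\bL$ and $\bT$. At $\epsilon=0$,
\begin{equation}
\Psi=-\frac12\Bigl(\chi-\frac{n_T}2\Bigr)^2-\frac9{32}n_T^2-\frac12e_\perp^2
-\frac1{32}n_\perp^2+\text{higher orders}.
\end{equation}
So $\Psi$ is uniformly concave in the neighborhood. It has a unique maximum
$\Psi_*=O(\nu)$, at distance $O(\epsilon)$ from the origin.

In particular $\theta^2+\chi^2\le C(\nu+\Psi_*-\Psi)$. Up to a factor
$e^{O(\nu)}$, the error in Eq.~(\ref{Psi}) thus only changes the coefficient of
$\Psi-\Psi_*$ from $N$ to $N+O(1)$. Also
$\partial_\chi^2\Psi=-1+O(\nu+\theta^2+\chi^2)$. Laplace's method in $\chi$,
followed by the maximum over frames, gives
\begin{equation}
\max_{\mathbf n,\mathbf e}\sqrt{N!}\,|\langle\Phi|U\rangle|
=p^N\,e^{N\Psi_*+O(\nu+1/N)}. \label{laplace}
\end{equation}
The terms $O(e^{-N/C})$ found above are negligible here once $\nu_0$ is small.

\paragraph*{The maximum.}
By uniqueness and the $O(23)$ symmetry, the maximum has $n_\perp=e_\perp=0$. The
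function $\Psi$ is invariant under a simultaneous change of sign of
$\epsilon,\chi,n_T,e_\parallel$, so $\Psi_*$ is a power series in $\nu$. Put
$\chi=\epsilon X$ and $n_T=-e_\parallel=\epsilon Y$. Up to $O(\nu^3)$,
Eq.~(\ref{scaled}) becomes $\mathsf v=1+\nu\mathsf v_1-\nu^2Y^4/8$ and
$\omega=\nu\omega_1+\nu^2\omega_2$, with
\begin{gather}
\mathsf v_1=\tfrac12Y(X-Y),\qquad \omega_1=1-\kappa Y-\tfrac34Y^2,\nonumber\\
\omega_2=\tfrac14Y^2\bigl[\tfrac14Y^2-1-(\kappa+2Y)X-\kappa(X+\kappa)\bigr].
\end{gather}
We also have $D=(y-\beta)^2/2\gamma+c(y-\beta)^3/3\gamma^2+O((y-\beta)^4)$. Hence
$\Psi=\nu\Psi_1+\nu^2\Psi_2+O(\nu^3)$, where
\begin{align}
\Psi_1&=-\frac{(X+\kappa)^2}2+\mathsf v_1-\frac{\omega_1}8,\\
\Psi_2&=-\frac{(X+\kappa)^2}2-\frac{\kappa(X+\kappa)^3}3-\frac{Y^4}8
-\frac{\mathsf v_1^2}2-\frac{\omega_2-2\omega_1\mathsf v_1}8
-\frac{\omega_1^2}{32}.
\end{align}
The quadratic function $\Psi_1$ is largest at $X=-4\kappa/3$, $Y=-2\kappa/3$.
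There $\mathsf v_1=2\kappa^2/9$, $\omega_1=1+\kappa^2/3$ and
$\omega_2=-\kappa^2/9$. Since $\Psi_1$ is stationary, it is enough to evaluate
$\Psi_2$ at the same point, and
\begin{equation}
\Psi_*=\frac{\kappa^2-1}8\,\nu
-\Bigl(\frac1{32}+\frac{\kappa^2}{144}+\frac{19\kappa^4}{864}\Bigr)\nu^2+O(\nu^3).
\end{equation}

By Eqs.~(\ref{numerator}), (\ref{main2}) and (\ref{laplace}),
\[
-\ln F_{\max}=S\bigl[I-2\nu\bigl(\Psi_*-\Upsilon(\nu)\bigr)\bigr]+O(\nu+1/N).
\]
When we insert Eq.~(\ref{Iexp}), the terms of order $\nu^2$ cancel. The
coefficient of $\nu^3$ is a perfect square,
\begin{equation}
\frac1{48}-\frac{\kappa^4}{24}+\frac{\kappa^2}{72}+\frac{19\kappa^4}{432}
=\frac{(3+\kappa^2)^2}{432}.
\end{equation}
The error obeys $\nu+1/N=O(S^{-1/3}+S\nu^4)$. For the levels $N\le S^{1/3}$ left
out so far, Eq.~(\ref{main2}) gives $0\le-\ln F_{\max}\le-\ln F=O(S^{-1/3})$. We
have arrived at our third result. \emph{In the hard region with $\nu\le\nu_0$,}
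\begin{equation}
\boxed{\ -\ln F_{\max}=\mu\,\bigl(1+O(\nu)\bigr)+O(S^{-1/3}),\qquad
\mu=\frac{N^3}{432\,S^2}\,\frac{(3+\cos^2\phi)^2}{\sin^4\phi}\ .}
\label{main3}
\end{equation}

In this range some frame obeys the linear relations if and only if
$N=o(S^{2/3})$. Such a frame is found by rotating the helicity frame in the
scattering plane through an angle $-\frac43\sqrt\nu\cot\phi+O(\nu^{3/2})$. Up to
a factor $1+O(\nu)$,
\begin{equation}
\mu=\frac{N^3}{432}\Bigl(\frac{s^2+t^2+u^2}{stu}\Bigr)^2 .
\end{equation}
This is symmetric in $s,t,u$, as one expects of a quantity that does not depend
on a frame. Our calculation singled out string 1, so the symmetry is a useful
check.

\subsection{Momentum and winding states in the MR}

Consider a circle of fixed radius. Let string 2 carry charges $(m,n)$ with
$m\ge0$ and $n>0$, and let string 1 be neutral. The outgoing tachyons 3 and 4
carry $(0,n)$ and $(m,0)$. Let $2E$ be the total energy in the noncompact center
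of mass frame, and fix the ordinary scattering angle $\phi_0\in(0,\pi)$ between
strings 2 and 3. We take $n\asymp E$, with the 25-dimensional mass $M_2$ at most
a fixed fraction of $2E$ smaller than one.

Since $k_1$ has no compact component, $a$ and $b$ are the same for the two
chiralities. If $(E_3,\vec p_3)$ is the noncompact momentum of string 3, then
\begin{equation}
\Delta=2E^2-\tfrac12M_2^2+1,\qquad
\beta=\frac{E_3+|\vec p_3|\cos\phi_0}{2E}+O(E^{-2}).
\end{equation}
Here $\Delta\asymp E^2$, $|\vec p_3|\asymp E$ and $N_{L,R}\le M_2^2/2+1$. So
$S_{L,R}\asymp E^2$, and the bounds on $\beta$ and $N/S$ in Eq.~(\ref{hard}) hold.
For $m=0$ we take $N_L=N_R\ge2$ fixed. For $m\ge1$ we take the lightest states,
$N_L=0$ and $N_R=mn$. As long as $m=o(E)$, all these processes lie in the MR,
$E^2\simeq M_2^2\gg N_L+N_R$. There are three cases.

\begin{enumerate}
\item $m=0$. Eq.~(\ref{main2}) gives $F_LF_R=1-O(E^{-2})$. The linear relations
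hold for all physical states, with chiral polarizations and with the level masses
in place of $M_2$. The kinematic dependence of the ratios in \cite{LY,LTY} comes,
in the hard region, from using polarizations without compact components.

\item $1\le m=o(E^{1/3})$. Now $N_R\asymp mE$. If $\cos\phi$ stays away from
zero, the relations fail in the helicity frame already for $m=1$, where
Eq.~(\ref{poisson}) gives the new ratios. A rotation of the right-moving frame
restores them.

\item $m\gtrsim E^{1/3}$. The relations fail in every frame. For
$m\asymp E^{1/3}$ the best fraction is $e^{-\mu}+o(1)$, and for $m\gg E^{1/3}$ it
tends to zero.
\end{enumerate}

In all three cases Eq.~(\ref{soft}) gives exponential fall-off. (For $N_L=0$ its
left factor is just Stirling's formula.) The third case shows that exponential
fall-off does not require the linear relations in any polarization frame. This
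breakdown occurs for $N_R\ne N_L$, and it is forced by the level matching
condition (\ref{match}).

\section{Conclusion}

We have calculated the hard scattering amplitudes of all physical states of a
compactified closed string with three tachyons, uniformly up to levels of order
$E^2$. At generic angles the linear relations hold in the helicity frame exactly
for $N=o(E)$. In the best frame they hold up to $N=o(E^{4/3})$ and then fail. The
Gaussian state (\ref{G}) continues to describe the amplitudes beyond both
thresholds, and the exponential fall-off persists. Since $B(a,b)\Phi$ is also the
$(t,u)$ ordered open string amplitude, the same results hold for that amplitude.
They apply in noncompact space as well.

The results are at tree level and concern one excited string. Eq.~(\ref{main1})
is an estimate in norm, so it does not give the relative error for a state whose
amplitude is far below the largest one. The maximum over frames was calculated
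only for $N\le\nu_0S$. For larger levels we have established the breakdown in the
helicity frame alone.

\end{document}
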